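\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[One-sided curvature estimates without iteration]{Sharp one-sided
curvature estimates for fully nonlinear curvature flows without
Stampacchia iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the sharp estimates of Langford and
Lynch for the largest principal curvature and the inscribed curvature under
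concave speeds, and for the exscribed curvature under convex speeds. Neither
Stampacchia iteration nor a Sobolev inequality is used. The first estimate
follows from one integral inequality and the area formula. The other two
follow from the corresponding principal curvature bounds by the classical
maximum principle, applied to tangent ellipsoids in place of tangent balls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth family $X:M\times[0,T)\to\R^{n+1}$ of immersions of a closed
$n$-manifold, $n\ge2$, with unit normal $\nu$, shape operator $A=D\nu$ and
principal curvatures $\kappa_1\le\dots\le\kappa_n$. We suppose that it moves by
\begin{equation}\label{CF}\tag{CF}
\partial_tX=-F\nu\,,\qquad F=f(\kappa_1,\dots,\kappa_n)\,.
\end{equation}
The speed $f$ will always be \emph{admissible}: it is a smooth, positive,
symmetric, one-homogeneous function on an open symmetric cone
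$\Gamma\subset\R^n$, and its partial derivatives are positive. When $f$ is said
to be concave or convex, it is understood that $\Gamma$ is convex.

Langford and Lynch \cite{LL} proved three asymptotically sharp estimates for
such flows, which are Theorems \ref{thm:cyl}, \ref{thm:insc} and \ref{thm:exsc}
below. Our purpose is to prove these theorems more simply, under the same
hypotheses. We do not revisit the applications to ancient solutions in
\cite{LL}.

\subsection{Uniform ellipticity}

As in \cite{LL}, the $n$-tuple $\kappa$ of principal curvatures is assumed to
remain in a symmetric cone $\Gamma_0\Subset\Gamma$. This notation means that
$\overline\Gamma_0\setminus\{0\}\subset\Gamma$. By homogeneity and compactness,
there is then a constant $\theta=\theta(n,f,\Gamma_0)>0$ such that
\begin{equation}\label{eq:elliptic}
\theta\le\frac{\partial f}{\partial z_i}(\kappa)\le\theta^{-1}
\qquad\text{and}\qquad
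\theta|A|\le F\le\theta^{-1}|A|\,.
\end{equation}

\subsection{One-sided curvature pinching}

For mean curvature flow, Huisken \cite{Hu84} and Huisken and Sinestrari
\cite{HS99,HS09} showed that curvature pinching improves where the curvature is
large. Their estimates were extended to convex speeds in \cite{ALM14,AL14}, and
to a concave speed for two-convex hypersurfaces by Brendle and Huisken
\cite{BH17}. The main theorem of \cite{LL} treats all concave speeds and all
degrees of convexity.

For $m\in\{0,\dots,n-1\}$, let $\Gamma_{m+1}$ be the set of $z\in\R^n$ whose
$m+1$ smallest entries have positive sum. Let
$\mathbf z_m=(0,\dots,0,1,\dots,1)$, with $m$ zeros, and put
$c_m:=1/f(\mathbf z_m)$. (If $\mathbf z_m\in\partial\Gamma$, we use the
continuous extension of $f$.) Thus $\kappa_n=c_mF$ on $\R^m\times S^{n-m}$.

\begin{theorem}[Langford--Lynch]\label{thm:cyl}
Suppose that $f$ is concave and that $X$ is a solution of \eqref{CF} with
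$\kappa\in\Gamma_0\Subset\Gamma\cap\Gamma_{m+1}$. Given $\varepsilon>0$, we have
\[
\kappa_n\le(c_m+\varepsilon)F+C_\varepsilon\quad\text{on}\quad M\times[0,T)\,,
\]
where $C_\varepsilon$ depends only on $n$, $f$, $\Gamma_0$, $\varepsilon$ and
the initial immersion.
\end{theorem}

\begin{remark}\label{rem:const}
If the initial hypersurface satisfies $F\le R^{-1}$ and has area at most $VR^n$,
then we may take $C_\varepsilon=C(n,f,\Gamma_0,\varepsilon)VR^{-1}$. This gives
the scale-invariant form of the constant recorded in \cite{LL}, without the
bound for $T$ which appears there.
\end{remark}

The proof in \cite{LL} follows the scheme of \cite{Hu84}. It builds a pinching
function from two homogeneous functions of $\kappa$, proves a two-parameter
family of $L^p$ estimates using a Poincar\'e-type inequality from \cite{La17},
and passes to a supremum bound by Stampacchia iteration and the Michael--Simon
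inequality. The later extensions and localisations of Lynch \cite{Ly22},
Langford and McCoy \cite{LM25} and Cheng \cite{Ch26} also rely on this iteration.
For embedded mean curvature flow it can be replaced by blow-up arguments
\cite{Wh03,HK17}, but these rest on a regularity theory particular to that flow.

Our proof differs in two ways. First, we work with the normalised shape operator
$S=A/F$. Every increasing, strictly convex function of $S$ satisfies a good
differential inequality by the chain rule alone, and we use the trace of an
exponential. Second, homogeneity implies that the coordinate functions of $X$
solve the linear heat equation associated with the flow. The parabolic Alexandrov
maximum principle of Krylov \cite{Kr76} and Tso \cite{Ts85} therefore holds on the
moving hypersurface, with no curvature terms. This removes the iteration and the
Sobolev inequality, and leaves a single integral to be estimated. For that
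integral we keep the known idea of integrating a Simons-type identity by parts,
which is due to Huisken \cite{Hu84} and, in uncontracted form, to Brendle and
Huisken \cite{BH17} and Langford \cite{La17}.

\subsection{Inscribed and exscribed curvature pinching}

We call the solution \emph{embedded} if each $X(\cdot,t)$ embeds $M$ as the
boundary $M_t$ of a bounded open set $\Omega_t$, with $\nu$ pointing outward. For
$x\ne y$ we then set
\[
k(x,y,t):=\frac{2\langle X(x,t)-X(y,t),\nu(x,t)\rangle}{|X(x,t)-X(y,t)|^2}\,.
\]
The \emph{inscribed} and \emph{exscribed curvatures} at $(x,t)$ are
$\overline k:=\sup_{y\ne x}k$ and $\underline k:=\inf_{y\ne x}k$.

Andrews \cite{An12} applied the maximum principle to $k$ to show that bounds for
$\overline k/H$ and $\underline k/H$ persist under mean convex mean curvature flow.
Andrews, Langford and McCoy \cite{ALM13} extended the upper bound to concave speeds
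and the lower bound to convex speeds. Brendle \cite{Br15} showed that, for mean
curvature flow, these bounds improve to the optimal ones at high curvature; see
also \cite{HK15,La17}, and \cite{BHu} for a fully nonlinear case. The general
results are as follows.

\begin{theorem}[Langford--Lynch]\label{thm:insc}
In the situation of Theorem \ref{thm:cyl}, suppose also that $X$ is embedded. Given
$\varepsilon>0$, we have
\[
\overline k\le(c_m+\varepsilon)F+C_\varepsilon\quad\text{on}\quad M\times[0,T)\,.
\]
\end{theorem}

\begin{theorem}[Langford--Lynch]\label{thm:exsc}
Suppose that $f$ is convex and that $X$ is an embedded solution of \eqref{CF} with
$\kappa\in\Gamma_0\Subset\Gamma$. Given $\varepsilon>0$, we have
\[
\underline k\ge-\varepsilon F-C_\varepsilon\quad\text{on}\quad M\times[0,T)\,.
\]
\end{theorem}

\begin{remark}\label{rem:const2}
In both theorems $C_\varepsilon=C(n,f,\Gamma_0,V,\Lambda,\varepsilon)R^{-1}$, where
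$\Lambda>0$ is an initial upper bound for $\overline k/F$, respectively for
$-\underline k/F$.
\end{remark}

In \cite{LL}, as in \cite{Br15}, each of these estimates requires distributional
inequalities for a non-smooth function, new $L^p$ estimates and another iteration,
and the case $m=n-1$ of Theorem \ref{thm:insc} needs an additional argument. We
show that, once the principal curvatures are controlled, no further integration is
needed. It is enough to run the argument of \cite{An12,ALM13} with the tangent
balls slightly flattened in the normal direction. We are not aware of an earlier
use of this device, or of the Krylov--Tso principle, for such estimates.

\section{Preliminaries}\label{sec:prelim}

We regard $f$ also as a function of symmetric matrices. It is smooth, and it is
concave or convex whenever it is so as a function of the eigenvalues (see
\cite{Da57,An07}). Its first and second derivatives at $A$ are written $\dot F$ and
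$\ddot F$. In a principal frame $\dot F$ is diagonal, with entries
$\dot F^i=\partial f/\partial z_i$. We compute in orthonormal frames and put
\[
\langle\xi,\eta\rangle_F:=\dot F^{ij}\xi_i\eta_j\,,\quad
|\xi|_F^2:=\langle\xi,\xi\rangle_F\,,\quad
|A|_F^2:=\dot F^{ij}A^2_{ij}\,,\quad
\LL:=\partial_t-\dot F^{ij}\nabla_i\nabla_j\,.
\]
Integrals over $M$ refer to the induced measure, which satisfies
$\partial_t\,d\mu=-FH\,d\mu$.

Euler's identity reads $\dot F^{ij}A_{ij}=F$. If $f$ is concave, then it lies below
its tangent plane at $A$, and so
\begin{equation}\label{eq:support}
f(Z)\le\dot F^{ij}Z_{ij}\quad\text{whenever the eigenvalues of $Z$ lie in $\Gamma$.}
\end{equation}
For convex $f$ the inequality is reversed.

The Gauss equation and the Ricci identity give
\begin{equation}\label{eq:comm}
\nabla_i\nabla_jA_{kl}-\nabla_j\nabla_iA_{kl}=\CC(A)_{ijkl}
:=A_{ik}A^2_{jl}-A_{jk}A^2_{il}+A_{il}A^2_{jk}-A_{jl}A^2_{ik}\,.
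\end{equation}
Under \eqref{CF} we have $\partial_t\nu=\nabla F$ and, viewing $A$ as an
endomorphism, $\partial_tA=\nabla^2F+FA^2$. Together with Euler's identity, the
Codazzi equation and \eqref{eq:comm}, these yield the standard equations (see
\cite{An94})
\begin{gather}
\LL X=0\,,\qquad\LL\nu=|A|_F^2\nu\,,\qquad\LL F=|A|_F^2F\,,\label{eq:evol}\\
\LL A_{ij}=|A|_F^2A_{ij}+\ddot F(\nabla_iA,\nabla_jA)\,.\label{eq:evolA}
\end{gather}

The first of them leads to the following maximum principle. The proof is Tso's
\cite{Ts85}, with a normal variable added as in Brendle's proof of the
isoperimetric inequality for minimal submanifolds \cite{Br21}.

\begin{lemma}\label{lem:ABP}
Suppose that $X(M\times[0,t_0])$ lies in a ball of radius $\rho$. Then every
$w\in C^2(M\times[0,t_0])$ satisfies
\[
\max_{M\times[0,t_0]}w\le\max_{M\times\{0\}}w
+C(n,\theta)\left(\rho^n\int_0^{t_0}\!\!\int(\LL w)_+^{n+1}\right)^{\frac1{n+1}}.
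\]
\end{lemma}

\begin{proof}
We may assume that $|X|\le\rho$, that $\max_{M\times\{0\}}w=0$ and that
$W:=\max w>0$. Put $L:=W/(3\rho)$ and
\[
U:=\{(\xi,h)\in\R^{n+1}\times\R:\ |\xi|<L,\ W/3<h<2W/3\}\,.
\]
For $(\xi,h)\in U$, the function $w-\langle\xi,X\rangle-h$ is negative at $t=0$ and
positive somewhere. At a point $(x,t)$ where it first vanishes, there is
$s\in(-L,L)$ such that
\begin{gather}
\xi=\nabla w+s\nu\,,\qquad h=w-\langle\xi,X\rangle\,,\label{eq:map}\\
\alpha:=\partial_tw+sF\ge0\,,\qquad\beta:=-\nabla^2w-sA\ge0\,.\label{eq:contact}
\end{gather}
Read \eqref{eq:map} as the definition of a $C^1$ map $(x,s,t)\mapsto(\xi,h)$. We
have shown that $U$ is covered by the image of the set where $|s|<L$ and
\eqref{eq:contact} holds.

The Jacobian of this map with respect to $d\mu\,ds\,dt$ is $|\alpha\det\beta|$.
Indeed,
\[
dh+\langle X,d\xi\rangle=dw-\langle\xi,dX\rangle=\alpha\,dt\,,
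\]
while $\partial_s\xi=\nu$ and the tangential part of $D_x\xi$ is $-\beta$. By Euler's
identity, $\alpha+\dot F^{ij}\beta_{ij}=\LL w$. Hence \eqref{eq:contact} implies
$0\le\alpha\le\LL w$ and $0\le\beta\le\theta^{-1}(\LL w)I$. The area formula now gives
\[
|B^{n+1}_1|\,L^{n+1}\,\frac W3=|U|\le2L\,\theta^{-n}\int_0^{t_0}\!\!\int(\LL w)_+^{n+1}\,,
\]
which is the claim.
\end{proof}

\section{One-sided curvature pinching}\label{sec:cyl}

In this section we prove Theorem \ref{thm:cyl}. The letters $C$ and $\gamma$ denote
positive constants which depend only on $n$, $f$, $\Gamma_0$ and $\varepsilon$, and
may change from line to line.

The tensor $S:=A/F$ takes values in the compact set $K$ of symmetric matrices $Z$
with eigenvalues in $\overline\Gamma_0\setminus\{0\}$ and $f(Z)=1$. Our pinching
function is
\[
u:=\psi(S)\,,\quad\text{where}\quad
\psi(Z):=\tr e^{r(Z-c_mI)}-(n+1)\quad\text{and}\quad r:=\frac{\log(n+2)}\varepsilon\,.
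\]
Then $u\le C$, and
\begin{equation}\label{eq:detect}
u\ge1\quad\text{wherever}\quad\kappa_n\ge(c_m+\varepsilon)F\,.
\end{equation}

Call $Z\in K$ \emph{cylindrical} if its non-zero eigenvalues are all equal. They
are then positive, by Euler's identity, so the ordered eigenvalues of $Z$ are
$\mathbf z_j/f(\mathbf z_j)$ for some $j$. Since $\Gamma_0\Subset\Gamma_{m+1}$, we have
$j\le m$, and monotonicity gives $f(\mathbf z_j)\ge f(\mathbf z_m)$. Thus $Z\le c_mI$ and
$\psi(Z)\le-1$. So the compact set $K\cap\{\psi\ge0\}$ has no cylindrical element,
and the eigenvalues $s_i$ of $S$ therefore satisfy
\begin{equation}\label{eq:noncyl}
\max_{i,j}|s_is_j(s_i-s_j)|\ge\gamma\quad\text{wherever}\quad u\ge0\,.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Wherever $u\ge0$, we have
\begin{gather}
\LL u\le\frac2F\langle\nabla F,\nabla u\rangle_F-\gamma|\nabla S|^2\,,\label{eq:u}\\
|\nabla F|\le CF|\nabla S|\,,\label{eq:codazzi}\\
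F^2=\DD^{ijkl}\nabla_i\nabla_jS_{kl}\,,\label{eq:gauss}
\end{gather}
where $\DD$ is a smooth tensor satisfying $|\DD|\le C$ and $|\nabla\DD|\le C|\nabla S|$.
\end{lemma}

\begin{proof}
By \eqref{eq:evol}, \eqref{eq:evolA} and the chain rule,
\begin{equation}\label{eq:chain}
\LL u=\frac2F\langle\nabla F,\nabla u\rangle_F
+\frac1F\dot\psi^{ij}\ddot F(\nabla_iA,\nabla_jA)
-\dot F^{ij}\ddot\psi(\nabla_iS,\nabla_jS)\,.
\end{equation}
The middle term is non-positive, because $\dot\psi=re^{r(S-c_mI)}>0$ and $f$ is
concave. In a principal frame,
\[
\ddot\psi(Z,Z)=r^2\sum_{i,j}Z_{ij}^2\int_0^1e^{r(\tau s_i+(1-\tau)s_j-c_m)}\,d\tau
\ge\gamma|Z|^2\,.
\]
This proves \eqref{eq:u}.

For $i\ne k$, the Codazzi equation $\nabla_k(FS)_{ii}=\nabla_i(FS)_{ki}$ reads
\[
s_i\nabla_kF=F(\nabla_iS_{ki}-\nabla_kS_{ii})\qquad\text{(no sum)}.
\]
By \eqref{eq:noncyl}, at least two of the $|s_i|$ are bounded away from zero. For
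each $k$, one of them has $i\ne k$, and \eqref{eq:codazzi} follows.

The commutator of covariant derivatives is linear over functions, so
\eqref{eq:comm} gives
$\nabla_i\nabla_jS_{kl}-\nabla_j\nabla_iS_{kl}=F^2\CC(S)_{ijkl}$. Since
$\CC(S)_{ijij}=s_is_j(s_j-s_i)$, we have $|\CC(S)|\ge\gamma$ by \eqref{eq:noncyl}. Hence
\eqref{eq:gauss} holds with $\DD:=2\,\CC(S)/|\CC(S)|^2$.
\end{proof}

\begin{proposition}\label{prop:integral}
There is $p=p(n,f,\Gamma_0,\varepsilon)\ge3$ such that the $C^2$ function $w:=Fu_+^p$
satisfies
\[
\LL w\le|A|_F^2w\qquad\text{and}\qquad
\frac d{dt}\int F^{3n}w+\int F^{3n+2}w\le0\,.
\]
\end{proposition}

\begin{proof}
In this proof the constants do not depend on $p$. The function $w$ vanishes to
second order outside $\{u>0\}$, so we compute on that set. Put $a:=|\nabla S|$ and
$b:=p|\nabla u|/u$. By \eqref{eq:u} and the bound $u\le C$,
\begin{align*}
\LL w&=|A|_F^2w+pFu^{p-1}\Big(\LL u-\frac2F\langle\nabla F,\nabla u\rangle_F\Big)
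-p(p-1)Fu^{p-2}|\nabla u|_F^2\\
&\le w\big(|A|_F^2-\gamma pa^2-\gamma b^2\big)\,.
\end{align*}
This contains the first claim.

Let $\Phi:=F^{3n}w$. By \eqref{eq:codazzi}, both $|\nabla w|/w$ and $|\nabla\Phi|/\Phi$ are
at most $C(a+b)$. Since $\LL F^{3n}\le3n|A|_F^2F^{3n}$, the product rule gives
\[
\LL\Phi\le\Phi\big(CF^2+Ca(a+b)-\gamma pa^2-\gamma b^2\big)\,.
\]
By homogeneity $\dot F$ is a smooth function of $S$, so $|\nabla\dot F|\le Ca$. Therefore
\begin{align*}
\frac d{dt}\int\Phi&=\int\big(\LL\Phi-\nabla_i\dot F^{ij}\nabla_j\Phi-FH\Phi\big)\\
&\le\int\Phi\big(CF^2+Ca(a+b)-\gamma pa^2-\gamma b^2\big)\,.
\end{align*}
On the other hand, multiplying \eqref{eq:gauss} by $\Phi$ and integrating by parts,
\[
\int F^2\Phi=-\int\nabla_i(\Phi\DD^{ijkl})\nabla_jS_{kl}\le C\int\Phi\,a(a+b)\,.
\]
Combining the last two inequalities, we obtain
\[
\frac d{dt}\int\Phi+\int F^2\Phi\le\int\Phi\big(Ca^2+Cab-\gamma pa^2-\gamma b^2\big)\,.
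\]
The integrand is non-positive as soon as $\gamma p\ge C+C^2/(4\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Choose a ball of radius $\rho$ containing the initial hypersurface. It contains the
whole solution, by $\LL X=0$ and the maximum principle. Let $w$ be as in Proposition
\ref{prop:integral}. Since $w\le CF$, that proposition gives
\[
\int_0^T\!\!\int(\LL w)_+^{n+1}\le C\int_0^T\!\!\int(F^2w)^{n+1}
\le C\int_0^T\!\!\int F^{3n+2}w\le C\int_{M\times\{0\}}F^{3n+1}\,.
\]
By Lemma \ref{lem:ABP}, we have on all of $M\times[0,T)$
\begin{equation}\label{eq:W}
w\le W:=C\max_{M\times\{0\}}F
+C\bigg(\rho^n\int_{M\times\{0\}}F^{3n+1}\bigg)^{\frac1{n+1}}.
\end{equation}
Wherever $\kappa_n\ge(c_m+\varepsilon)F$, we have $\theta\kappa_n\le F\le w\le W$ by
\eqref{eq:detect}. So the theorem holds with $C_\varepsilon=W/\theta$.
\end{proof}

To obtain Remark \ref{rem:const}, note that $|A|\le(\theta R)^{-1}$ initially. Each
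intrinsic ball of radius $R$ in the initial hypersurface then contains a graph over
a disc of radius $\gamma R$, and so has area at least $\gamma R^n$. It follows that
$V\ge\gamma$ and that each component has diameter at most $CVR$. Applying
\eqref{eq:W} to each component, with $\rho=CVR$, we find $W\le CVR^{-1}$.

\section{Inscribed curvature pinching}\label{sec:insc}

Theorem \ref{thm:insc} will follow from the next proposition, which converts an upper
bound for $\kappa_n$ into an upper bound for $\overline k$ with the same leading term.

\begin{proposition}\label{prop:transfer}
Suppose that $f$ is concave and that $X$ is an embedded solution of \eqref{CF}
satisfying \eqref{eq:elliptic}. Given $\lambda>0$ and $B>0$, put
\[
\sigma:=(8+16\lambda^{-2}\theta^{-4})^{-1}\qquad\text{and}\qquad P:=BF^{1-\sigma}\,.
\]
If $\kappa_n\le\lambda F+P/2$ at all times and $\overline k\le\lambda F+P/2$ at $t=0$, then
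$\overline k\le\lambda F+2P$ at all times.
\end{proposition}

Balls of curvature $\lambda F+P$ will not serve as barriers. The sublinear term $P$
produces a reaction term of the wrong sign. The good gradient term exploited in
\cite{Br15,AL16,LL} cannot always absorb it, because that term vanishes when the
chord joining the two points of contact is normal to $M_t$. Flattening the ball
corrects the sign of the reaction term in just this case.

\begin{proof}
Put $E:=\lambda F+P$. For $x\ne y$, let $\omega$ be the unit vector in the direction of
$X(x,t)-X(y,t)$. It suffices to show that
\begin{equation}\label{eq:claim}
k(x,y,t)<E+\sigma P\langle\omega,\nu\rangle^2\,,
\end{equation}
where $E$, $P$ and $\nu$ are evaluated at $(x,t)$.

\smallskip
\emph{Step 1: first contact.}
The inequality \eqref{eq:claim} holds at $t=0$. On a compact time interval it also
holds near the diagonal, since $k(x,y,t)\le\kappa_n(x,t)+o(1)$ uniformly as $y\to x$,
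and $\kappa_n\le E-P/2$. If it ever fails, then there is a first time $t_0>0$ at which
equality holds, at some pair $x_0\ne y_0$.

Define a quadratic polynomial on $\R^{n+1}$ by
\[
Q_{x,t}(X-z):=\tfrac12E|z|^2+\tfrac12\sigma P\langle z,\nu\rangle^2-\langle z,\nu\rangle\,,
\]
again with $X$, $E$, $P$ and $\nu$ evaluated at $(x,t)$. For $t\le t_0$, the weak form of
\eqref{eq:claim} says that the open ellipsoid $\EE_{x,t}:=\{Q_{x,t}<0\}$ does not meet
$M_t$. It contains $X-s\nu$ for small $s>0$, so $\EE_{x,t}\subset\Omega_t$.

Now fix $\omega$ at its value at $(x_0,y_0,t_0)$, and define smooth functions of $(x,t)$ by
\[
v:=\langle\omega,\nu\rangle\,,\qquad q:=E+\sigma Pv^2\,,\qquad
\ell:=\frac{2v}q\,,\qquad Y:=X-\ell\omega\,.
\]
Then $Y(x,t)\in\partial\EE_{x,t}\subset\overline\Omega_t$ for $t\le t_0$, and
$Y(x_0,t_0)=X(y_0,t_0)$. From here on we evaluate at $(x_0,t_0)$, and primes denote
values at $(y_0,t_0)$. We write $\omega^\top$ for the tangential part of $\omega$ at $x_0$.
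Note that
\[
v>0\,,\qquad|\omega^\top|^2=1-v^2\,,\qquad E\le q\le2E\,,\qquad0<E\ell\le2\,.
\]
We will derive incompatible lower and upper bounds for $v\LL\ell$.

\smallskip
\emph{Step 2: the lower bound.}
The gradient of $Q_{x_0,t_0}$ at $Y$ is $N=\nu-E\ell\omega-\sigma P\ell v\nu$. Thus
\begin{equation}\label{eq:N}
\langle N,\omega\rangle=v-q\ell=-v\qquad\text{and}\qquad N^\top=-E\ell\omega^\top.
\end{equation}
The ellipsoid touches $M_{t_0}$ from inside at $Y$, and $D^2Q_{x_0,t_0}\le2EI$. Hence
\begin{equation}\label{eq:touch}
N=|N|\nu'\qquad\text{and}\qquad|N|A'\le2EI\,.
\end{equation}

Let $\delta(\cdot,t)$ be the signed distance to $M_t$, negative in $\Omega_t$. At
$(Y,t_0)$ we have $D\delta=\nu'$, $\partial_t\delta=F'$ and, on the tangent space,
$D^2\delta=A'$. The function $\delta(Y(x,t),t)$ is non-positive for $t\le t_0$ and vanishes
at $(x_0,t_0)$. So its gradient vanishes there, which means that the vectors
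$\nabla_iY=e_i-(\nabla_i\ell)\,\omega$ are orthogonal to $N$. By \eqref{eq:N}, this gives
\begin{equation}\label{eq:first}
\nabla\ell=\frac{2E}q\,\omega^\top,\qquad\text{and then}\qquad
\langle\nabla_iY,\nabla_jY\rangle=g_{ij}-\sigma PE\ell^2\omega_i\omega_j\,.
\end{equation}
At this point we also have
\begin{equation}\label{eq:second}
0\le\LL\big(\delta(Y,t)\big)
=F'+\langle\nu',\LL Y\rangle-\dot F^{ij}A'(\nabla_iY,\nabla_jY)\,.
\end{equation}

To estimate the last term, take a polar decomposition $J=O(J^*J)^{1/2}$ of the map
$J:=\nabla Y\circ\dot F^{1/2}:T_{x_0}M\to T_{y_0}M$, with $O$ an isometry. By
\eqref{eq:first},
\[
J^*J=\dot F-\eta\otimes\eta\,,\qquad\text{where}\qquad
\eta:=\sqrt{\sigma PE}\,\ell\,\dot F^{1/2}\omega^\top.
\]
Applying \eqref{eq:support} to $O^*A'O$, we find
\begin{equation}\label{eq:concave}
\dot F^{ij}A'(\nabla_iY,\nabla_jY)=\tr(O^*A'O\,J^*J)\ge F'-A'(O\eta,O\eta)\,.
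\end{equation}
Since $\LL X=0$, we have $\LL Y=-(\LL\ell)\,\omega$ and so $\langle N,\LL Y\rangle=v\LL\ell$.
Multiply \eqref{eq:second} by $|N|$ and use \eqref{eq:concave}, \eqref{eq:touch} and
$E\ell\le2$. The result is
\begin{equation}\label{eq:lower}
v\LL\ell\ge-2E|\eta|^2\ge-8\sigma P|\omega^\top|_F^2\,.
\end{equation}

\smallskip
\emph{Step 3: the upper bound.}
By \eqref{eq:evol},
\[
\LL v=|A|_F^2v\qquad\text{and}\qquad
\LL P=(1-\sigma)P\big(|A|_F^2+\sigma|\nabla\log F|_F^2\big)\,.
\]
Also $\nabla v=A\omega^\top$, so that $|\nabla v|_F^2\le|A|_F^2|\omega^\top|^2$. Since
$q=\lambda F+P(1+\sigma v^2)$, we compute
\begin{align*}
\frac{\LL q-|A|_F^2q}{\sigma P}
={}&\big((2-\sigma)v^2-1\big)|A|_F^2-2|\nabla v|_F^2\\
&+(1-\sigma)\Big((1+\sigma v^2)|\nabla\log F|_F^2
-4v\langle\nabla\log F,\nabla v\rangle_F\Big)\,.
\end{align*}
Completing the square shows that the second line is at least $-4|\nabla v|_F^2$. As
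$A\ne0$, it follows that
\begin{equation}\label{eq:q}
\frac{\LL q-|A|_F^2q}{\sigma P}\ge\big(1-\sigma-8|\omega^\top|^2\big)|A|_F^2
>-8|A|_F^2|\omega^\top|^2\,.
\end{equation}

Now apply $\LL$ to the identity $q\ell=2v$ and multiply by $\ell/2$. This gives
\[
v\LL\ell=\langle\ell\nabla q,\nabla\ell\rangle_F-\frac{\ell^2}2\big(\LL q-|A|_F^2q\big)\,.
\]
By \eqref{eq:first}, $\ell\nabla q=2\nabla v-q\nabla\ell=2(A-EI)\omega^\top$. Since
$E-\kappa_i\ge P/2$ and $q\le2E$, the first term on the right is, in a principal frame,
\[
-\frac{4E}q\sum_i\dot F^i(E-\kappa_i)\omega_i^2\le-P|\omega^\top|_F^2\,.
\]
By \eqref{eq:q}, the second term is strictly less than
\[
4\sigma P\ell^2|A|_F^2|\omega^\top|^2\le16\lambda^{-2}\theta^{-4}\sigma P|\omega^\top|_F^2\,,
\]
where we used \eqref{eq:elliptic} and $\ell\le2/(\lambda F)$. Our choice of $\sigma$ now
yields
\[
v\LL\ell<-\big(1-16\lambda^{-2}\theta^{-4}\sigma\big)P|\omega^\top|_F^2
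=-8\sigma P|\omega^\top|_F^2\,,
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insc}]
Take $\lambda:=c_m+\varepsilon/2$, and let $\sigma$ be as in Proposition
\ref{prop:transfer}. By Theorem \ref{thm:cyl}, Remark \ref{rem:const} and
\eqref{eq:elliptic},
\[
\kappa_n-\lambda F\le C\min\{VR^{-1},F\}\le CV^\sigma R^{-\sigma}F^{1-\sigma}\,.
\]
At $t=0$ we have $\overline k\le\Lambda F\le\Lambda R^{-\sigma}F^{1-\sigma}$. So the
proposition applies with $B:=2(CV^\sigma+\Lambda)R^{-\sigma}$. By Young's inequality,
\[
\overline k\le\lambda F+2BF^{1-\sigma}\le(c_m+\varepsilon)F+CB^{1/\sigma}\,.
\]
The last term has the form stated in Remark \ref{rem:const2}.
\end{proof}

\section{Exscribed curvature pinching}\label{sec:exsc}

Concavity was used once in each of the last two sections, in \eqref{eq:chain} and in
\eqref{eq:concave}. After a change of sign, convexity does the same work.

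\begin{proof}[Proof of Theorem \ref{thm:exsc}]
We first recover the convexity estimate of \cite{ALM14},
\begin{equation}\label{eq:convexity}
-\kappa_1\le\varepsilon F+C(n,f,\Gamma_0,\varepsilon)VR^{-1}\,.
\end{equation}
In Section \ref{sec:cyl}, put $S:=-A/F$, and replace $K$ by $-K$ and $c_m$ by $0$. The
cylindrical elements of $-K$ are non-positive, so $\psi\le-1$ on them and
\eqref{eq:noncyl} still holds. The middle term of \eqref{eq:chain} acquires a minus
sign, so it is non-positive for convex $f$. Finally, $u\ge1$ wherever
$-\kappa_1\ge\varepsilon F$. The rest of that section is unchanged, and it proves
\eqref{eq:convexity}.

Next, in the proof of Proposition \ref{prop:transfer}, replace $\nu$, $A$, $k$ and
$\Omega_t$ by
\[
\hat\nu=-\nu\,,\qquad\hat A=-A\,,\qquad\hat k=-k\,,\qquad
\hat\Omega_t=\R^{n+1}\setminus\overline\Omega_t\,,
\]
keeping $F$, $\dot F$, $\LL$, $P$ and $E$ as they are. The equations \eqref{eq:evol}
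continue to hold. The time derivative of the signed distance is now $-F'$, so $F'$ is
replaced by $-F'$ in \eqref{eq:second}. The same replacement is valid in
\eqref{eq:concave}, since the reverse of \eqref{eq:support} gives
\[
\dot F^{ij}(O^*\hat A'O)_{ij}=-\dot F^{ij}(O^*A'O)_{ij}\ge-F'\,.
\]
No other step changes. Hence Proposition \ref{prop:transfer} holds for convex $f$,
with $-\kappa_1$ and $-\underline k$ in place of $\kappa_n$ and $\overline k$. We conclude
as in the proof of Theorem \ref{thm:insc}, taking $\lambda:=\varepsilon/2$ and using
\eqref{eq:convexity} with $\varepsilon/2$.
\end{proof}

\end{document}
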